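# The critical index for Hunt's hypothesis is 2d/(d+1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Getoor asked which Lévy processes satisfy Hunt's hypothesis (H), that every semipolar set is polar. We show that in $\mathbb R^d$ a lower bound $\operatorname{Re}\psi(\xi)\ge c|\xi|^\alpha$ on the characteristic exponent at infinity forces (H) if and only if $\alpha\ge 2d/(d+1)$. We determine exactly which processes fail (H) among those with $|\{|\psi|\le R\}|=O(R^{(d+1)/2})$. We also construct a real Lévy process of unbounded variation that fails (H), answering a question of Hu and Sun.

## 1. Introduction

Let $X$ be a Lévy process in $\mathbb R^d$ with $\mathbb E e^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$, Gaussian covariance $Q$ and Lévy measure $\nu$. For a nearly Borel set $K$, put $T_K=\inf\{t>0:X_t\in K\}$. A point $x$ is *regular* for $K$ if $\mathbb P^x(T_K=0)=1$. The set is *polar* if $\mathbb P^x(T_K<\infty)=0$ for all $x$, *thin* if it has no regular point, and *semipolar* if it is covered by countably many thin sets. Hypothesis (H) says that semipolar sets are polar.

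Getoor conjectured that essentially all Lévy processes satisfy (H), apart from extremely nonsymmetric ones such as uniform motion. See [1, p. 70] and the survey [11].

Write $|E|$ for Lebesgue measure, and put
$$A=\operatorname{Re}\psi,\quad B=\operatorname{Im}\psi,\quad S(R)=\{|\psi|\le R\},\quad V(R)=|S(R)|,\quad \gamma=\frac{d+1}2,\quad \alpha_d=\frac{2d}{d+1}.$$

### Previous results

The classical criteria control $B$ by $A$. Kanda [13] and Forst [6] assumed $|B|\le C(1+A)$. For processes with resolvent densities, Rao [16] weakened this to $|B|\le(1+A)f(1+A)$, with $f$ increasing and $\int^\infty dx/(xf(x))=\infty$. Hu, Sun and Zhang [9, 12] refined his criterion.

Less is known when $B$ is unrestricted. Hu and Sun [8] proved (H) when $Q$ is nondegenerate. For $d=1$, (H) holds if $A(\xi)\ge c|\xi|/\log|\xi|$ at infinity [10]. It also holds for $d=1$ if $X$ has resolvent densities and $|\psi(\xi)|\ge c|\xi|\log^{1+\epsilon}|\xi|$ at infinity [12].

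In the other direction, Sun [18, 19] recently constructed driftless subordinators that fail (H). For each $\alpha<1$ he obtained one with $A(\xi)\ge c|\xi|^\alpha$ at infinity. He also showed that independent sums and products do not preserve (H). These examples have bounded variation.

Thus the pure-jump form of the conjecture is false, and the question becomes how much randomness forces (H). Consider the statement

> $P(d,\alpha)$: every Lévy process in $\mathbb R^d$ with $\liminf_{|\xi|\to\infty}A(\xi)/|\xi|^\alpha>0$ satisfies (H).

It is true for $\alpha=2$, and products of Sun's examples show that it is false for $\alpha<1$. To my knowledge, the whole range $1\le\alpha<2$ was undecided in every dimension $d\ge2$. So was Question 6 of [11]: does every real Lévy process with $\int(1\wedge|x|)\,\nu(dx)=\infty$ satisfy (H)?

### New results

**Theorem 1 (growth).** Suppose that $X$ has resolvent densities and fails (H). There are $c_d>0$, depending only on $d$, and $R_*<\infty$ such that
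$$V(R')\ge c_d\,(R'/R)^{\gamma}\,V(R)\qquad(R_*\le R\le R').$$
Moreover, $R^{-\gamma}\,|\{A\le R\}|\to\infty$ as $R\to\infty$.

**Theorem 2 (rigidity).** Suppose that $V(R)=O(R^\gamma)$ as $R\to\infty$. Then $X$ fails (H) if and only if $\ker Q$ is a line $\mathbb Rv$ and $v\cdot X$ has bounded variation and nonzero drift.

So in this class Getoor's prediction is correct: the only obstruction is a uniform motion in one direction.

**Theorem 3 (counterexamples).** Let $d\ge1$ and $0<\beta<\alpha_d$. There is a Lévy process $Z$ in $\mathbb R^d$, with no Gaussian part and with every coordinate of unbounded variation, that has the following property. If $Y$ is any independent Lévy process with $|Y_t|=O(t^{1/\beta})$ a.s. as $t\downarrow0$, then $Y+Z$ fails (H).

**Corollary 4.**

(a) For $0<\alpha\le2$, $P(d,\alpha)$ holds if and only if $\alpha\ge 2d/(d+1)$.

(b) If $X$ has transition densities with $\liminf_{t\downarrow0}t^{(d+1)/2}\|p_t\|_\infty<\infty$, then (H) holds. The exponent cannot be increased.

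(c) Some real Lévy process with smooth transition densities and $\int(1\wedge|x|)\,\nu(dx)=\infty$ fails (H).

(d) For every $d\ge2$, some Lévy process in $\mathbb R^d$ fails (H) although its projection onto every nonzero proper subspace satisfies (H).

Part (c) answers Question 6 of [11]. Part (d) disproves the converse of the projection lemma [10, Lemma 3.4]. Sun [19, Theorem 1.3] had obtained this for coordinate subspaces.

*Proof of Corollary 4.* If $A(\xi)\ge c|\xi|^{\alpha_d}$ at infinity, then $X$ has densities and $|\{A\le R\}|=O(R^\gamma)$. So Theorem 1 gives (H).

For $\alpha<\alpha_d$, let $Y$ be the symmetric tempered stable process with Lévy density $|x|^{-d-\alpha}e^{-|x|}$. Then $|Y_t|=o(t^{1/\beta})$ a.s. for every $\beta>\alpha$ [3]. Theorem 3, with $\beta\in(\alpha,\alpha_d)$, gives a process $Y+Z$ that fails (H) and has $A(\xi)\ge c|\xi|^\alpha$ at infinity. This proves (a). The case $d=1$ gives (c).

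For (d), take $\alpha=\alpha_{d-1}$ in this example and apply (a) to the projections.

For (b), Plancherel's theorem gives
$$e^{-2}|\{A\le1/t\}|\le\int e^{-2tA}=(2\pi)^d\|p_t\|_2^2\le(2\pi)^d\|p_t\|_\infty ,$$
so Theorem 1 applies. The examples above have $\|p_t\|_\infty=O(t^{-d/\alpha})$, which proves sharpness. ∎

### The idea

Our construction resembles the central idea of Houdré and Kawai [7], who build on Rosiński [17]: a single process, given by a series of jump terms, can be stable in short time and Gaussian in long time. The simplest such crossover is a compensated Poisson process. It is a uniform motion in short time and close to a Brownian motion in long time.

We sum infinitely many such processes, with crossover times tending to zero and directions running cyclically through the coordinate axes. For $d\ge2$, at each time scale one coordinate is in its uniform regime and the others are in their Gaussian regimes. The sum therefore resembles space-time Brownian motion, which fails (H), but its time axis keeps turning.

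Space-time Brownian motion spreads over a volume $t^{1+(d-1)/2}$ in time $t$, and $\alpha$-stable noise spreads over a volume $t^{d/\alpha}$. Equating the two gives $\alpha_d$. This is only motivation, and no theorem of [7] is used below.

## 2. Failure of (H) produces clocks

**Lemma 5.** For all $\xi,\eta\in\mathbb R^d$,
$$|\psi(\xi+\eta)-\psi(\xi)-\psi(\eta)|\le2\sqrt{A(\xi)A(\eta)}.\tag{1}$$
Consequently $\sqrt A$ and $\sqrt{|\psi|}$ are subadditive, and
$$\Big|\psi\Big(\sum_m\xi_m\Big)-\sum_m\psi(\xi_m)\Big|\le\Big(\sum_m\sqrt{A(\xi_m)}\Big)^2.\tag{2}$$

*Proof.* The Lévy–Khintchine formula gives
$$\psi(\xi)+\psi(\eta)-\psi(\xi+\eta)=-\xi\cdot Q\eta+\int(1-e^{i\xi\cdot x})(1-e^{i\eta\cdot x})\,\nu(dx)$$
and $2A(\xi)=\xi\cdot Q\xi+\int|1-e^{i\xi\cdot x}|^2\nu(dx)$. Cauchy–Schwarz yields (1). Subadditivity follows at once, and (2) follows by induction. ∎

Call $f:[1,\infty)\to[1,\infty)$ *admissible* if it is nondecreasing and $\int_1^\infty f(L)L^{-2}dL<\infty$. Such an $f$ is $o(L)$, because $f(L)/L\le\int_L^\infty f(s)s^{-2}ds$. Define
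$$f^\#(L)=\Big(\sum_{m\ge0:\ 2^m\le L}\sqrt{f(2^{-m}L)}\Big)^2 .$$
Then $f^\#$ is also admissible. Indeed, Cauchy–Schwarz gives $f^\#(L)\le C\sum_{2^m\le L}2^{m/2}f(2^{-m}L)$, and the $m$-th term has integral $2^{-m/2}\int_1^\infty f(s)s^{-2}ds$ against $L^{-2}dL$.

We use the following form of Rao's energy criterion ([16, Theorem 1], [12, Theorem 5.1]). It is stated this way in [9, §2.1, Proposition 2.2 and the preceding display].

> Suppose that $X$ has resolvent densities. For every finite measure $\mu$ with $\int(1+A)|1+\psi|^{-2}|\hat\mu|^2\,d\xi<\infty$, the limit
> $$\lim_{\lambda\to\infty}\int\frac{\lambda}{\lambda^2+|1+\psi|^2}\,|\hat\mu|^2\,d\xi$$
> exists and is finite. Hypothesis (H) holds if and only if this limit is $0$ for every such $\mu$.

**Lemma 6 (clocks).** Suppose that $X$ has resolvent densities and fails (H). Then there are an admissible function $\Phi$ and points $\eta(L)=-\eta(-L)\in\mathbb R^d$ such that
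$$|\psi(\eta(L))-iL|\le\Phi(|L|)\qquad(|L|\ge1).\tag{3}$$

*Proof.* Take $\mu$ for which the limit above is some $c>0$. Let $m(r)=\int_{|1+\psi|\le r}|\hat\mu|^2$ and $U(x)=m(\sqrt x)$. Then $\int(s+x)^{-1}dU(x)\sim cs^{-1/2}$ as $s\to\infty$. By Karamata's Tauberian theorem for Stieltjes transforms [2, Theorem 1.7.4], $U(x)\sim(2c/\pi)\sqrt x$. That is, $m(r)\sim(2c/\pi)r$.

Put $r_j=(11/10)^j$. For large $j$, the shell $\{r_j<|1+\psi|\le r_{j+1}\}$ has $|\hat\mu|^2d\xi$-mass at least a constant times $r_j$. Choose $\xi_j$ in this shell so that $1+A(\xi_j)$ is at most twice the infimum of $1+A$ on the shell. The integrability assumption on $\mu$ gives
$$\sum_j\frac{1+A(\xi_j)}{r_j}<\infty .$$
After changing the sign of $\xi_j$ if necessary, we therefore have $0.9\,r_j\le B(\xi_j)\le1.1\,r_j$ for all $j\ge j_0$, for some $j_0\ge0$.

For $r_j\le|y|<r_{j+1}$ with $j\ge j_0$, put $\xi(y)=\operatorname{sgn}(y)\,\xi_j$. Then
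$$|B(\xi(y))-y|\le|y|/2,\qquad A(\xi(y))\le f(|y|),$$
where $f(L)=1+\sum_{j\ge j_0,\ r_j\le L}A(\xi_j)$ is admissible.

Given $L\ge1$, set $y_0=L$ and $y_{m+1}=y_m-B(\xi(y_m))$. Stop at the first $n$ with $|y_n|<r_{j_0}$. We have $|y_m|\le2^{-m}L$. Let $\eta(L)=\sum_{m<n}\xi(y_m)$. By Lemma 5,
$$A(\eta(L))\le f^\#(L),\qquad |B(\eta(L))-L|\le f^\#(L)+r_{j_0}.$$
Take $\Phi=2f^\#+r_{j_0}$. Negative $L$ follow from $\psi(-\xi)=\overline{\psi(\xi)}$. ∎

Put $\eta(0)=0$.

**Lemma 7.** In the setting of Lemma 6, let $k\in\mathbb N$ and $R\ge1$ satisfy $\Phi(9kR)\le R$. Then the set
$$F=\bigcup_{|j|\le k}\big(S(R)+\eta(9jR)\big)$$
is symmetric and has measure $(2k+1)V(R)$. On $F$ we have $A\le4R$ and $|\psi|\le13kR$.

*Proof.* By (1) and (3), on the $j$-th piece we have $A\le 4R$ and $|\psi-9ijR|\le4R$. In particular the pieces are disjoint. ∎

## 3. Proof of Theorem 1

In this section $X$ has resolvent densities and fails (H). Put $u(R)=R^{-\gamma}V(R)$, which is positive. For a set $E$ and $n\in\mathbb N$, $nE$ denotes the sumset $E+\dots+E$ with $n$ terms.

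The Brunn–Minkowski inequality and the clocks together gain a factor of order $n^{d+1}$ in volume when $R$ grows by a factor of order $n^2$. The difficulty is to avoid losing a constant at each of many scales. We do this by finding one linear functional that reads all the clocks correctly.

**Proposition 8.** There are $c>0$, depending only on $d$, and $R_*<\infty$ with the following property. Suppose that $R_*\le R_0\le R_1\le\infty$, that $R_0$ is finite, and that
$$u(R)\le2u(R_0)<\infty\quad\text{for all finite }R\in[R_0,R_1].\tag{4}$$
Then $u(R)\ge c\,u(R_0)$ for all these $R$.

If $R_1=\infty$, there are also a linear functional $\ell$, a constant $C$, and points $\zeta(y)$, $y\ge1$, such that
$$|\ell|\le C(1+|\psi|),\quad|\ell(\zeta(y))-y|\le C,\quad|\psi(\zeta(y))|\le32y,\quad A(\zeta(y))\le\Phi^\#(2y).\tag{5}$$

*Proof.* Fix the following constants, all depending only on $d$:

- $C_1=13(d+1)+4(d+1)^2$, and an integer $k>2^dC_1^\gamma$;
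- $n_1=k+d(k+1)$ and $C_2=13kn_1+4n_1^2$, so that $C_2\ge C_1k^2$;
- an integer $M>2(392C_2)^\gamma$, and $C_3=12(M^2+2C_2)$.

Choose $R_*\ge1$ so large that $\Phi(9kR)\le R$ and $\Phi(R)<R/2$ for $R\ge R_*$, and
$$C_3(\varepsilon+4\sqrt\varepsilon)\le\frac1{10},\qquad\text{where }\ \varepsilon=48\int_{R_*}^\infty\Phi(s)s^{-2}ds.\tag{6}$$
Put $L_0=2C_2R_0$ and $L_j=2^jL_0$. We shall prove
$$V(R)\ge\Big(\frac R{1568L_0}\Big)^\gamma V(R_0)\quad\text{for finite }R\in[R_0,R_1].\tag{7}$$
This is the first assertion, with $c=(3136C_2)^{-\gamma}$. It is trivial for $R\le392L_0$, so assume $R_1\ge392L_0$.

**Step 1: the convex hull of $S(R_0)$ lies in $S(C_2R_0)$.**

The closed set $S(R_0)$ contains a ball about $0$, and $S(R_0)+S(R_0)\subset S(4R_0)$ has finite measure. Hence $S(R_0)$ is compact. So is the set $F\supset S(R_0)$ of Lemma 7, taken with $R=R_0$. By (2),
$$nF\subset S\big((13kn+4n^2)R_0\big)\qquad(n\ge1).\tag{8}$$
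With (4), this gives
$$|(d+1)kF|\le V(C_1k^2R_0)\le2C_1^\gamma k^{d+1}V(R_0)\le C_1^\gamma k^d|F|.\tag{9}$$

Choose $v_1,\dots,v_d\in F$ maximizing $|\det(v_1,\dots,v_d)|$. They form a basis, since $|F|>0$. By Cramer's rule, every point of $F$ has coordinates in $[-1,1]$ in this basis.

Let $\pi$ be the projection onto the torus $\mathbb T=\mathbb R^d/\bigoplus_m\mathbb Zv_m$, with the measure induced by Lebesgue measure. Almost every fibre of $\pi$ meets $F$ in at most $2^d$ points, so $|F|\le2^d|\pi F|$. The set $(d+1)kF$ contains the translates of $kF$ by the $k^d$ lattice points $\sum a_mv_m$ with $0\le a_m<k$. Hence $|(d+1)kF|\ge k^d|\pi(kF)|$. By (9),
$$|\pi(kF)|\le2^dC_1^\gamma|\pi F|<k|\pi F|.$$

Macbeath's theorem [15] states that $|E+E'|\ge\min(|\mathbb T|,|E|+|E'|)$ for nonempty compact $E,E'\subset\mathbb T$. Hence $|\pi(kF)|\ge\min(|\mathbb T|,k|\pi F|)$. So the compact set $\pi(kF)$ has full measure, and it equals $\mathbb T$.

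Every $x$ in the convex hull of $F$ is therefore of the form $y+\sum a_mv_m$, with $y\in kF$ and $a_m\in\mathbb Z$. Comparing coordinates gives $|a_m|\le k+1$. Since $F$ is symmetric and contains $0$, we get $x\in n_1F$. By (8), $x\in S(C_2R_0)$.

**Step 2: the functional.**

By (3), $|\psi(\eta(L_0))|>L_0/2=C_2R_0$. So $\eta(L_0)$ lies outside the convex hull of $S(R_0)$, which is compact and symmetric. Separation gives a linear functional $\ell$ with
$$\ell(\eta(L_0))=L_0,\qquad|\ell|\le L_0\ \text{ on }S(R_0).$$
Put $h_j=\ell(\eta(L_j))/L_j$, so that $h_0=1$. We prove by induction that, whenever $49L_J\le R_1$,
$$|h_j-1|\le1/10\qquad(0\le j\le J).\tag{$I_J$}$$
In Steps 3–5, assume $(I_J)$ and $49L_J\le R_1$.

**Step 3: large sets on which $\ell$ is controlled.**

If $L_0\le|z|\le L_J$, there is $j\le J$ with $\frac23|z|\le L_j\le\frac43|z|$. By $(I_J)$, the value of $\ell$ at $\operatorname{sgn}(z)\eta(L_j)$ is within $|z|/2$ of $z$. At that point we also have $|\psi|\le\frac83|z|$ and $A\le\Phi(2|z|)$.

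Starting from $y\in[1,L_J]$, subtract these values of $\ell$ repeatedly, as in Lemma 6, until the remainder has modulus less than $L_0$. Let $\zeta(y)$ be the sum of the points used. Since $\frac83(1-2^{-1/2})^{-2}<32$, subadditivity gives
$$|\ell(\zeta(y))-y|<L_0,\qquad|\psi(\zeta(y))|\le32y,\qquad A(\zeta(y))\le\Phi^\#(2y).\tag{10}$$

For $n\ge1$ with $4n^2L_0\le L_J$, let
$$E_n=\bigcup_{m=1}^n\big(nS(R_0)+\zeta(4mnL_0)\big).$$
On the $m$-th piece, $|\ell-4mnL_0|<2nL_0$, so the pieces are disjoint. By Brunn–Minkowski, each has measure at least $n^dV(R_0)$. Using also the subadditivity of $\sqrt{|\psi|}$, we obtain
$$|E_n|\ge n^{d+1}V(R_0),\qquad E_n\subset S(169n^2L_0),\qquad0<\ell<6n^2L_0\ \text{ on }E_n.\tag{11}$$

**Step 4: $\psi$ controls $\ell$.** We claim that
$$|\ell(\theta)|\le C_3\Big(|\psi(\theta)|+\sqrt{L_0|\psi(\theta)|}\Big)\quad\text{whenever }C_3|\psi(\theta)|\le L_J.\tag{12}$$

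Suppose first that $|\psi(\theta)|\le R_0$. For every positive integer $N$ with $N^2|\psi(\theta)|\le R_0$, we have $N\theta\in S(R_0)$, and so $|\ell(\theta)|\le L_0/N$. Hence $|\ell(\theta)|\le2L_0\sqrt{|\psi(\theta)|/R_0}$, which gives (12).

Now suppose that $|\psi(\theta)|>R_0$, and put $n=\lceil M\sqrt{|\psi(\theta)|/L_0}\,\rceil$. Then
$$6n^2L_0\le12\big(M^2|\psi(\theta)|+L_0\big)\le C_3|\psi(\theta)|\le L_J,$$
so $E_n$ is defined. If $|\ell(\theta)|\ge6n^2L_0$, then by (11) the sets $E_n+m\theta$, $0\le m<M$, are disjoint. They lie in $S(196n^2L_0)$, and $196n^2L_0\le49L_J\le R_1$. So (4) gives
$$Mn^{d+1}V(R_0)\le V(196n^2L_0)\le2(392C_2)^\gamma n^{d+1}V(R_0),$$
contrary to the choice of $M$. Thus $|\ell(\theta)|<6n^2L_0\le C_3|\psi(\theta)|$, and (12) is proved.

**Step 5: closing the induction.**

Let $\theta_j=\eta(L_{j+1})-2\eta(L_j)$. By (2) and (3),
$$|\psi(\theta_j)|\le12\Phi(L_{j+1})=:\varepsilon_jL_j.$$
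Since $\Phi(L)/L\le2\int_L^{2L}\Phi(s)s^{-2}ds$, we have $\sum_j\varepsilon_j\le\varepsilon$. By (6), $C_3\varepsilon_j\le1$. So (12) applies to $\theta_j$ for $j\le J$, and
$$|h_{j+1}-h_j|=\frac{|\ell(\theta_j)|}{L_{j+1}}\le C_3\big(\varepsilon_j+2^{-j/2}\sqrt\varepsilon\big).$$
Summing and using (6) gives $(I_{J+1})$.

**Step 6: conclusion.**

Let $R\in[392L_0,R_1]$ be finite. Take the largest $J$ with $49L_J\le R$, and let $n=\lfloor\sqrt{R/(392L_0)}\rfloor$. Then $4n^2L_0\le R/98<L_J$ and $169n^2L_0\le R$. By (11), $V(R)\ge n^{d+1}V(R_0)$, which gives (7).

If $R_1=\infty$, then (10) and (12) hold for every $J$, which gives (5). ∎

*Proof of Theorem 1.* Let $R_*\le R\le R'$. We may assume $V(R')<\infty$. Choose $R_0\in[R,R']$ with $u(R_0)\ge\frac12\sup_{[R,R']}u$. Proposition 8, with $R_1=R'$, gives $u(R')\ge c\,u(R_0)\ge\frac c2u(R)$. This is the first assertion.

In particular $\liminf_{R\to\infty}u(R)>0$. For every fixed $k$ and all large $R$, Lemma 7 gives $|\{A\le4R\}|\ge(2k+1)V(R)$. The second assertion follows. ∎

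## 4. Proof of Theorem 2

The "if" direction is classical. For a real Lévy process of bounded variation with nonzero drift, a point is thin and not polar [5, 14]. So the hyperplane $v^\perp$ is thin and not polar for $X$.

Conversely, suppose that $V(R)=O(R^\gamma)$ and that (H) fails. For an integer $n>\gamma$, the function $(1+\psi)^{-n}$ is integrable. Hence the measure $\int_0^\infty t^{n-1}e^{-t}\,\mathbb P(X_t\in\cdot)\,dt$ is absolutely continuous. It has the same null sets as the resolvent, so $X$ has resolvent densities.

Choose $R_0\ge R_*$ with $u(R_0)\ge\frac12\sup_{R\ge R_*}u(R)$. Proposition 8, with $R_1=\infty$, gives $\ell$ and $\zeta$ satisfying (5). From now on, constants may depend on $X$. We use the standard facts that $|\psi(\xi)|\le C(1+|\xi|^2)$, and that $\psi(sw)=o(s^2)$ as $|s|\to\infty$ for $w\in\ker Q$.

Let $\Pi$ be the orthogonal projection onto $(\ker Q)^\perp$. Since $2A(\xi)\ge\xi\cdot Q\xi$,
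$$|\Pi\zeta(y)|^2\le C\Phi^\#(2y)=o(y).\tag{13}$$
But $\ell(\zeta(y))\sim y$. So $\ell$ does not vanish on $\ker Q$, and we can choose $v\in\ker Q$ with $\ell(v)=1$.

*The kernel is a line.* Otherwise there is a unit vector $w\in\ker Q$ with $\ell(w)=0$. Fix $T>1$ and consider
$$P_n=\{\xi+sw:\ |\xi|\le n,\ |s|\le Tn\}.$$
For large $n$ we have $|P_n|\ge cTn^d$, $P_n\subset S(Cn^2)$, and $|\ell|\le Cn$ on $P_n$, with constants independent of $T$. By (5), for a large constant $b$ the sets $P_n+\zeta(bmn)$, $1\le m\le n$, are disjoint and lie in $S(C'n^2)$. Again $C'$ is independent of $T$. So $V(C'n^2)\ge cTn^{d+1}$ for large $n$. Since $T$ is arbitrary, this contradicts $V(R)=O(R^\gamma)$. Hence $\ker Q=\mathbb Rv$.

*Bounded variation.* Write $\zeta(y)=sv+\Pi\zeta(y)$. Applying $\ell$ gives $|s-y|\le C(1+|\Pi\zeta(y)|)$. By (13), $|yv-\zeta(y)|^2\le C\Phi^\#(2y)$. Therefore
$$A(yv)\le2A(\zeta(y))+2A(yv-\zeta(y))\le C\Phi^\#(2y),$$
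and so $\int_1^\infty A(yv)y^{-2}dy<\infty$. Since $\int_1^\infty(1-\cos yz)y^{-2}dy\ge c(1\wedge|z|)$, Tonelli's theorem gives $\int(1\wedge|v\cdot x|)\,\nu(dx)<\infty$. As $Qv=0$, the process $v\cdot X$ has bounded variation.

*Nonzero drift.* If the drift of $v\cdot X$ were zero, then $\psi(yv)=o(y)$. But (5) gives $y=\ell(yv)\le C(1+|\psi(yv)|)$. ∎

## 5. Proof of Theorem 3

Sun [18, 19] encodes time in the digits of a subordinator by means of lattice jumps with telescoping rates. We use the same kind of encoding with compensated jumps in rotating directions. Instead of estimating energies, we exhibit the semipolar set directly. The notation of this section is independent of Sections 2–4.

### Parameters

If $d\ge2$, we may increase $\beta$ and assume $1<\beta<\alpha_d$. Choose positive integers $p,s$ with $\beta<p/s<\alpha_d$. After doubling both, we have $2sd-p(d+1)\ge2$.

For $n\ge1$, let $a_n=n^2$ if $d\ge2$, and $a_n=3^n$ if $d=1$. Put
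$$\omega_n=2^{pa_n},\quad q_n=2^{sa_n},\quad w_n=\frac{\omega_n}{\omega_{n+1}},\quad\delta_n=2^{-n},\quad\sigma_n^2=2q_n^2\sum_{j\ge1}\frac{\max(\omega_{n+jd},q_{n+jd})}{q_{n+jd}^2}.$$
We need three properties:
$$w_n\le\delta_n,\qquad\frac{q_n}{\delta_nw_n}\le q_{n+d};\tag{14}$$
$$\sum_n\frac{\sigma_n^2\,\omega_{n+1}}{\delta_n^2\,\omega_n^2}<\infty;\tag{15}$$
$$\sup_{0<t\le1/\omega_n}\frac{q_nt^{1/\beta}}{\delta_n\max(\omega_nt,w_n)}\longrightarrow0.\tag{16}$$

The first part of (14) is clear. For $d\ge2$, the second part says $n+p(2n+1)\le s(2nd+d^2)$, which holds because $2sd\ge2p+2$ and $sd^2\ge p$. For $d=1$ it says $n\le2(s-p)3^n$, which also holds.

For (15), the series defining $\sigma_n^2$ is at most twice its first term. So for $d\ge2$,
$$\log_2\frac{\sigma_n^2\omega_{n+1}}{\omega_n^2}\le2n\big(p(d+1)-2sd\big)+O(1)\le-4n+O(1).$$
This is where the critical index enters. For $d=1$, the same logarithm is at most $2-(s-p)3^n$. Both bounds give (15).

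For $d\ge2$, the supremum in (16) is attained at $t=1/\omega_{n+1}$, and its binary logarithm is $(s-p/\beta)n^2+O(n)$. For $d=1$, it is attained at $t=1/\omega_n$, and its binary logarithm is $(s-p/\beta)3^n+n$. Both tend to $-\infty$.

### The process

Let $b_n=\omega_n/q_n$ for $n\ge1$, and $b_n=0$ for $n\le0$. Put
$$r_n=q_n(b_n-b_{n-d}),\qquad\lambda_n=|r_n|+q_n.$$
If $d\ge2$ then $b_n$ is nondecreasing, and if $d=1$ then $0\le b_n\le1$. In both cases $\lambda_n\le2\max(\omega_n,q_n)$.

Take independent Poisson processes $N_n^\pm$ with rates $(\lambda_n\mp r_n)/2$, and set
$$M_n(t)=r_nt+N_n^+(t)-N_n^-(t).$$
This is a martingale with variance $\lambda_nt$. Let $\iota(n)\in\{1,\dots,d\}$ be congruent to $n$ modulo $d$. With $e_1,\dots,e_d$ the standard basis, define
$$Z_t=\sum_{n\ge1}q_n^{-1}M_n(t)\,e_{\iota(n)}.$$
Since $\sum\lambda_n/q_n^2<\infty$, the series defines a Lévy process with no Gaussian part. Since $\lambda_n/q_n\ge1$, every coordinate has unbounded variation.

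Let $X_t=X_0+Y_t+Z_t$, where $X_0$ is independent of $(Y,Z)$ and uniform on $[0,1)^d$. Modulo $\mathbb Z^d$, the process $X$ is stationary.

Define the phases $\varphi_n(x)=q_nx_{\iota(n)}\bmod1$. For $m\le n$, the ratio $q_n/q_m$ is an integer, so the jumps of $M_m$ do not affect $\varphi_n$. The drift terms telescope:
$$q_n\sum_{m\le n,\ \iota(m)=\iota(n)}\frac{r_m}{q_m}=\omega_n.$$
Hence
$$\varphi_n(X_t)=\varphi_n(X_0)+\omega_nt+W_n(t)\pmod1,\tag{17}$$
where
$$W_n(t)=q_n\,e_{\iota(n)}\cdot Y_t+U_n(t),\qquad U_n(t)=\sum_{j\ge1}\frac{q_n}{q_{n+jd}}M_{n+jd}(t).$$
The martingale $U_n$ has variance at most $\sigma_n^2t$.

Put $u_k=2^k/\omega_{n+1}$. If $|U_n(t)|>\frac12\delta_n\max(\omega_nt,w_n)$ for some $t$, then $\sup_{t\le2u_k}|U_n(t)|>\frac12\delta_n\omega_nu_k$ for some $k\ge0$. By Doob's inequality, this has probability at most
$$\sum_{k\ge0}\frac{8\sigma_n^2}{\delta_n^2\omega_n^2u_k}=\frac{16\,\sigma_n^2\,\omega_{n+1}}{\delta_n^2\,\omega_n^2},$$
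which is summable in $n$ by (15). By (16) and the assumption on $Y$, almost surely for all large $n$ we have $q_n|Y_t|\le\frac12\delta_n\max(\omega_nt,w_n)$ on $[0,1/\omega_n]$.

We can therefore fix $n_0\ge4$ so that the event
$$G=\big\{|W_n(t)|\le\delta_n\max(\omega_nt,w_n)\ \text{ for all }n\ge n_0,\ 0\le t\le1/\omega_n\big\}$$
has probability at least $1/2$. This event is independent of $X_0$.

### The set

Define closed $\mathbb Z^d$-periodic sets
$$K_N=\{x:\varphi_n(x)\in[0,w_n]\text{ for }n_0\le n\le N\},\qquad K=\bigcap_{N\ge n_0}K_N.$$
Let $D_N$ and $D$ be the first times $t\ge0$ at which $X_t$ lies in $K_N$ and in $K$, respectively.

Suppose that the $I_n$ are arcs whose endpoints are multiples of $\delta_nw_n$. Then the events $\{\varphi_n(X_0)\in I_n\}$ are independent. Indeed, by (14), up to null sets they depend on disjoint blocks of binary digits of the coordinates of $X_0$.

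Write $\tau=1/\omega_{N+1}$. Independence gives
$$\mathbb P(X_0\in K_N)=\prod_{n=n_0}^Nw_n=\omega_{n_0}\tau.$$
In particular $X_0\notin K$ almost surely, and hence $D>0$ almost surely.

**The set $K$ is hit with positive probability.** Let $t_n=(1-2\delta_n)/\omega_n$ for $n\ge n_0$. This sequence is decreasing. Put $T=t_{n_0}<1$.

Suppose that $G$ occurs and that $\varphi_n(X_0)\in[4\delta_nw_n,w_n]$ for $n_0\le n\le N$. This has probability at least
$$\tfrac12\,\omega_{n_0}\tau\prod_{n\ge4}(1-4\delta_n)\ge\tfrac14\,\omega_{n_0}\tau.$$
For such $n$ and for $t\in[t_{n+1},t_n]$, regard the right side of (17) as a real number. It is at least
$$4\delta_nw_n+(1-\delta_n)w_n-\delta_nw_n>w_n,$$
because $\omega_nt-\delta_n\max(\omega_nt,w_n)$ increases with $t$. It is strictly less than
$$w_n+(1-2\delta_n)+\delta_n\le1.$$
So $X_t\notin K_N$. These time intervals cover $[\tau,T]$.

By stationarity, each of the events
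$$\{X_{k\tau}\in K_N,\ \ X_{k\tau+t}\notin K_N\text{ for all }t\in[\tau,T]\},\qquad k=0,1,\dots,\lfloor T/\tau\rfloor,$$
has probability at least $\omega_{n_0}\tau/4$. They are disjoint, so
$$\mathbb P(D_N\le T)\ge T\omega_{n_0}/4\ge1/8.$$
The times $D_N$ increase to a limit $D_\infty$. By quasi-left-continuity, $X_{D_N}\to X_{D_\infty}$ a.s. on $\{D_\infty<\infty\}$, and then $X_{D_\infty}\in K$. Thus
$$\mathbb P(0<D\le T)\ge1/8.\tag{18}$$

**The set $K$ is visited only finitely often in $[0,1]$.** Let $K_N'$ be the set on which, modulo $1$,
$$\varphi_n\in[-\delta_nw_n,(1+2\delta_n)w_n]\quad(n_0\le n<N),\qquad\varphi_N\in[-w_N,3w_N].$$
By independence and stationarity,
$$\mathbb P(X_t\in K_N')\le4\,\omega_{n_0}\tau\prod_n(1+3\delta_n)=C\tau,$$
with $C$ independent of $N$ and $t$.

We have $\omega_N\tau=w_N$, and $\omega_n\tau\le w_nw_{n+1}\le\delta_nw_n$ for $n<N$. So by (17), on $G$ a path started anywhere in $K$ stays in $K_N'$ up to time $\tau$. The strong Markov property of the driving processes at time $D$ now gives
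$$\frac\tau2\,\mathbb P(D\le\tau)\le\mathbb E\int_0^{2\tau}\mathbf 1_{K_N'}(X_t)\,dt\le2C\tau^2.$$
Hence $\mathbb P(D\le\tau)\le4C\tau$.

Divide $[0,1]$ into $1/\tau$ intervals of length $\tau$. By stationarity, the expected number of these intervals that contain a visit to $K$ is at most $4C$. Let $N\to\infty$. By Fatou's lemma, $\{t\in[0,1]:X_t\in K\}$ is almost surely finite.

**Conclusion.** Let $K^r$ be the set of points regular for $K$. On $\{D\le T\}$ we have $X_D\in K$, and almost surely $D$ is not a limit of later visits to $K$. By the strong Markov property, $X_D\in K\setminus K^r$ almost surely on this event. By (18), $K\setminus K^r$ is not polar. But $K\setminus K^r$ is semipolar for every Borel set $K$ [4, Proposition II.3.3]. Hence $Y+Z$ fails (H). ∎
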